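\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Twistings of Morava K-theory and E-theory via telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sati and Westerland showed that the twistings of $2$-periodic Morava K-theory by $K(\Z,n+2)$ form a copy of $\Z_p$, as do the $E_\infty$ twistings of Morava E-theory. We give a short proof of both results. Starting from the Ravenel-Wilson computation, we construct each twisting, and prove it unique, with one mapping telescope. The proof needs no obstruction theory and no rigidity theorem for \'etale or separable algebras, and it is the same at every prime.
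\end{abstract}

\medskip
Complex K-theory can be twisted by classes in $H^3(X;\Z)$, and topological modular forms by classes in $H^4(X;\Z)$ \cite{abg}. Each construction comes from a map $K(\Z,m)\to BGL_1R$, where $GL_1R$ is the space of units of the ring spectrum in question. Sati and Westerland \cite{sw} found such maps at every chromatic height and classified them. Our aim is a direct proof of their classification.

Fix a prime $p$ and an integer $n\geq 1$. Let $k$ be a perfect field of characteristic $p$ containing an element $\xi$ with $\xi^{p-1}=(-1)^{n-1}$; for instance, $k=\F_{p^n}$. Let $E_n$ be the Lubin-Tate spectrum of the Honda formal group of height $n$ over $k$, let $K_n=E_n/\m$ be its residue field, and let $K(n)$ be the usual Morava K-theory. Thus
$$K(n)_*=\F_p[v_n^{\pm1}],\qquad {K_n}_*=k[u^{\pm1}],\qquad {E_n}_*=\W(k)[[u_1,\dots,u_{n-1}]][u^{\pm1}],$$
with $|u|=2$ and $\m=(p,u_1,\dots,u_{n-1})$. These carry their usual multiplications: $E_n$ is an $E_\infty$ ring, $K_n$ is an $A_\infty$ $E_n$-algebra, $K(n)$ is an $A_\infty$ ring, and there is a map of ring spectra $K(n)\to K_n$ with $v_n\mapsto u^{p^n-1}$. We prove the two main theorems of \cite{sw}.

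\paragraph{Theorem 1.}
{\it Let $R=K_n$, or let $p=2$ and $R=K(n)$. Every component of the space of based maps $K(\Z,n+2)\to BGL_1R$ is contractible, and passage to homology gives a bijection
$$[K(\Z,n+2),BGL_1R]\cong\Hom_{R_*\text{-alg}}(R_*K(\Z,n+1),R_*).$$
Under convolution, the right-hand side is a group isomorphic to $\Z_p$.}

\paragraph{Theorem 2.}
{\it There are canonical isomorphisms of groups
$$\pi_0\Map_{E_\infty}(K(\Z,n+2),BGL_1E_n)\cong[\Sigma^{n+1}H\Z,gl_1E_n]\cong\Hom_{{E_n}_*\text{-alg}}((E_n)^\vee_*K(\Z,n+1),{E_n}_*),$$
and these groups are isomorphic to $\Z_p$. The components of the mapping space are contractible, and composition with $E_n\to K_n$ matches them bijectively with the twistings of Theorem 1.}

\vspace{2mm}
We have made explicit two conventions that the statements in \cite{sw} require. First, contractibility refers to based maps, since the free mapping space retracts onto $BGL_1R$. The set of components is the same for based and free maps. Second, $(E_n)^\vee_*X=\pi_*L_{K(n)}(E_n\wedge X_+)$ is completed homology. Ramzi \cite[\S5.4]{ramzi} pointed out that Theorem 2 is false without the completion.\footnote{For even $n$, the space $K(\Z,n+1)$ is rationally an odd sphere. Its reduced, uncompleted $E_n$-homology is then torsion in even degrees, so the augmentation is the only algebra map to ${E_n}_*$.}

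Here is the idea. Put $G=K(\Z,n+1)$. The ring $(K_n)_0G$ turns out to be the ring of locally constant functions on $\Z_p$. If we invert the characteristic functions of the neighborhoods of a point $a\in\Z_p$, only the stalk $k$ is left. Inverting the same elements in the ring spectrum $K_n\wedge G_+$ therefore leaves one copy of $K_n$, still equipped with an action of $G$. This is the twisting labeled by $a$, and the universal property of the telescope shows that it is unique. For E-theory we invert arbitrary lifts of these elements. What is left is $K(n)$-locally $E_n$ itself, which has a contractible space of algebra maps to $E_n$.

Like the earlier proofs, ours starts from the computation of $K(n)_*G$ by Ravenel and Wilson \cite{rw,jw}, which we quote as Theorem \ref{rw_thm} and do not reprove. The proofs differ in how they get from this algebra to maps of spaces and spectra. Sati and Westerland use $A_\infty$ obstruction theory and the cobar spectral sequence for Theorem 1. For Theorem 2 they use Goerss-Hopkins obstruction theory \cite{gh}, a cotangent complex, and the deformation theory of the multiplicative group. The simplest earlier proof that we know is Ramzi's \cite[\S5.4]{ramzi}, an application of his general theory of separable algebras. It passes through the group algebras of the finite stages $K(\Z/p^r,n)$, and it needs extra care at $p=2$, where Morava K-theory is not homotopy commutative. Theorem 2 can also be approached through the Fourier transform of Hopkins and Lurie \cite[Corollary 5.3.26]{hl}, \cite{bcsy}. For algebraically closed $k$, it follows from the determination of the strict units of $E_n$ in \cite[Theorem 8.17]{bsy}.

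We use none of these theories. Because we localize at one character at a time, the group algebra becomes the target, and no theorem about maps out of a class of algebras is needed. We use no finite stages, and we need to know the E-homology of $G$ only modulo $\m$. The K-theory argument takes place in modules, so it never asks $R$ to be homotopy commutative.

\tableofcontents

\vspace{3mm}
\noindent{\it Attributions.} The description of twistings as local systems of modules is from \cite{abghr1}. Inverting idempotents to split ring spectra is a standard device \cite[\S10]{rognes}, which Carmeli, Schlank and Yanovski \cite{csy} apply to the group algebra of $K(\Z/p^r,n)$. Westerland \cite{west} studies a different telescope of $L_{K(n)}\Sigma^\infty G_+$, obtained by inverting a higher Bott class. Lemma \ref{mahler_lem} recovers the multiplicative formal group found in \cite{sw}, by way of the mod $p$ case of Mahler's theorem \cite{mahler}. Lemma \ref{mod_m_lem} is standard; compare \cite[Proposition 8.4]{hs}.

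\section{Twistings as modules}

In this section $R$ is any $A_\infty$ ring spectrum and $G$ is a topological abelian group. We work with $\infty$-categories of left modules. Put $A=R\wedge G_+$, so that $\pi_*A$ is the Pontryagin ring $R_*G$. \emph{We assume that the ring $R_*G$ is commutative.} A \emph{character} is a degree-preserving map of $R_*$-algebras $R_*G\to R_*$.

\subsection{Units and framed lines}

The space $BGL_1R$ classifies local systems of free $R$-modules of rank one \cite{abghr1}. A local system of $R$-modules on $BG$ is an $R$-module $M$ with an action of $G$, that is, an $A$-module. (Since $G$ is abelian, the side on which it acts is immaterial.) A \emph{based} map $BG\to BGL_1R$ also specifies an equivalence of $R$-modules $R\to M$. As $\Map_R(R,M)\simeq\Map_A(A,M)$, this leads to the following notion.

\begin{defn}
A \emph{framed line} is an $A$-module $M$ together with an $A$-module map $m:A\to M$ whose restriction to $R$ is an equivalence. Maps of framed lines are maps of $A$-modules under $A$.
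\end{defn}

Every map of framed lines is an equivalence, by two-out-of-three. So framed lines form an $\infty$-groupoid $\LL$, and the discussion above says that
$$\Map_*(BG,BGL_1R)\simeq\LL.$$

Let $(M,m)$ be a framed line, and regard $m$ as an element of $\pi_0M$. It is a basis of $\pi_*M$ over $R_*$, so there is a unique function $\chi:R_*G\to R_*$ with
$$bm=\chi(b)m\qquad\text{for all } b\in R_*G.$$
This function is $R_*$-linear and unital. It is multiplicative because $bcm=b\chi(c)m=\chi(c)\chi(b)m$. We call $\chi$ the character of $(M,m)$. In terms of the corresponding loop map $G\to GL_1R$, it is the pairing with the class in $R^0G$ which that map represents. This is the passage to homology meant in Theorem 1. We obtain a decomposition
$$\LL=\coprod_\chi\LL_\chi$$
indexed by characters.

\begin{rem}\label{free_rem}
Multiplying $m$ by a unit of $R_0$ does not change $\chi$. So the character depends only on $M$, that is, on the free homotopy class of the map $BG\to BGL_1R$. If each $\LL_\chi$ is connected, it follows that based and free homotopy classes agree.
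\end{rem}

\subsection{Telescopes}

\begin{prop}\label{tel_prop}
Let $\chi$ be a character. Suppose that there are elements $e_1,e_2,\ldots\in R_0G$ such that
\begin{enumerate}
\item[(i)] $\chi(e_j)=1$ for all $j$, and
\item[(ii)] each element of $\ker\chi$ is annihilated by $e_j$ for all sufficiently large $j$.
\end{enumerate}
Then $\LL_\chi$ is nonempty and contractible.
\end{prop}

\begin{proof}
Right multiplication by $e_j$ is a map of left $A$-modules. Form the telescope
$$T=\hocolim\big(A\xrightarrow{\,e_1\,}A\xrightarrow{\,e_2\,}A\xrightarrow{\,e_3\,}\cdots\big),$$
and let $\tau:A\to T$ be the map from the first term. By (i), applying $\chi$ to every term defines an $R_*$-linear map $\pi_*T\to R_*$. It sends $b\tau$ to $\chi(b)$, so it is surjective, and it is injective by (ii). Hence $(T,\tau)$ is a framed line with character $\chi$.

Let $(M,m)$ be any framed line with character $\chi$. Then
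$$\Map_A(T,M)\simeq\holim\big(\Omega^\infty M\xleftarrow{\,e_1\,}\Omega^\infty M\xleftarrow{\,e_2\,}\cdots\big).$$
By (i), each $e_j$ acts as the identity on $\pi_*M$, so all the maps in this tower are equivalences. Therefore
$$\tau^*:\Map_A(T,M)\to\Map_A(A,M)$$
is an equivalence. Its fiber over $m$, which is the space of maps $(T,\tau)\to(M,m)$, is thus contractible. So $(T,\tau)$ is an initial object of $\LL_\chi$, and an $\infty$-groupoid with an initial object is contractible.
\end{proof}

\section{Twistings of Morava K-theory}

From now on $G=K(\Z,n+1)$, modeled as a topological abelian group. Put $d=\frac{p^n-1}{p-1}$.

\subsection{The Pontryagin ring}

The one computation we quote is from \cite[Theorems 12.1 and 12.4]{rw}. It is extended to $p=2$ in the appendix of \cite{jw}.

\begin{thm}[Ravenel-Wilson, Johnson-Wilson]\label{rw_thm}
$K(n)_*G$ is a bicommutative Hopf algebra over $K(n)_*$. As an algebra,
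$$K(n)_*G=\bigotimes_{j\geq0}K(n)_*[b_j]\big/\big(b_j^p-(-1)^{n-1}v_n^{p^j}b_j\big),\qquad |b_j|=2dp^j.$$
The dual algebra $K(n)^*G$ is $K(n)_*[[x]]$ with $|x|=2d$, and $K(n)_*G$ has a basis dual to the powers of $x$.
\end{thm}

Let $R$ be as in Theorem 1; if $R=K(n)$, we read $k=\F_2$ and $\xi=1$. Since $R_*$ is free over $K(n)_*$, the Hopf algebra $R_*G$ is obtained from $K(n)_*G$ by extension of scalars. The ring $R_*$ has a unit $w$ of degree $2d$ with $w^{p-1}=v_n$, namely $u^d$ for $K_n$ and $v_n$ for $K(n)$. The elements $c_j=\xi w^{-p^j}b_j$ have degree zero and satisfy $c_j^p=c_j$. Hence $R_*G=R_*\otimes_kB$, where
\begin{equation}\label{B_eqn}
B=R_0G=\bigotimes_{j\geq0}k[c_j]/(c_j^p-c_j)\qquad\text{and}\qquad \Hom_k(B,k)=k[[y]].
\end{equation}
Here $y$ is $x$ rescaled to degree zero, and $B$ has a basis dual to the powers of $y$.

A character is now the same as a $k$-algebra map $B\to k$, so we may view it as an element of $k[[y]]$. Convolution of characters is multiplication of power series. Since $B$ is a Hopf algebra, the characters form a group under this operation. Write $C(\Z_p,k)$ for the ring of locally constant functions $\Z_p\to k$.

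\begin{lem}\label{mahler_lem}
There is a character $\gamma$ such that $a\mapsto\gamma^a$ is an isomorphism from $\Z_p$ to the group of characters, and such that
$$\Phi:B\to C(\Z_p,k),\qquad\Phi(b)(a)=\gamma^a(b),$$
is an isomorphism of $k$-algebras.
\end{lem}

\begin{proof}
Each tensor factor in \eqref{B_eqn} is a product of $p$ copies of $k$, so every nonzero element of $B$ is detected by some character. Choose a character $\gamma$ that detects the basis element dual to $y$. Its constant term is $\gamma(1)=1$, and its linear term is nonzero. So $t=\gamma-1$ is another coordinate on $k[[y]]$, and $B$ has a basis $\beta_0,\beta_1,\dots$ dual to the powers of $t$.

For integers $a\geq0$ we have $\gamma^a(\beta_i)=\binom ai$. When $i<p^r$, this depends only on $a$ modulo $p^r$, because $\gamma^{p^r}=1+t^{p^r}$. Thus $\gamma^a$ is defined for all $a\in\Z_p$. On any finite subset of $B$ it agrees with a positive integer power of $\gamma$, so it is a character. Therefore $\Phi$ is a well-defined algebra map.

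The images of $\beta_0,\dots,\beta_{p^r-1}$ are functions on $\Z/p^r$. They form a basis of all such functions, since the matrix $\big(\binom ai\big)_{0\leq a,i<p^r}$ is triangular with ones on the diagonal. Taking the union over $r$ shows that $\Phi$ is bijective. Finally, a $k$-algebra map from $C(\Z_p,k)=\bigcup_r k^{\Z/p^r}$ to $k$ is evaluation at a unique point of $\varprojlim\Z/p^r=\Z_p$. So every character is $\gamma^a$ for a unique $a$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem 1]
Identify $R_0G$ with $C(\Z_p,k)$ by Lemma \ref{mahler_lem}. The characters form the group $\Z_p$, and $\gamma^a$ is evaluation at $a$. Let $e_j$ be the characteristic function of $a+p^j\Z_p$. Then $e_j(a)=1$, and a locally constant function that vanishes at $a$ is annihilated by $e_j$ for all large $j$. By Proposition \ref{tel_prop}, each $\LL_{\gamma^a}$ is nonempty and contractible. Remark \ref{free_rem} shows that the set of components is the same for free maps.
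\end{proof}

\begin{rem}
The same proposition shows that $K(n)$ has only the trivial twisting by $K(\Z,n+2)$ when $p$ is odd, as was also proved in \cite{sw}. In that case $K(n)_*$ vanishes in degree $|b_j|$, so the augmentation is the only character. One may take $e_j=\prod_{i<j}\big(1-(-1)^{n-1}v_n^{-p^i}b_i^{p-1}\big)$.
\end{rem}

\section{Twistings of Morava E-theory}

Write $E=E_n$, $K=K_n$ and $u_0=p$, so that $K$ is the iterated cofiber $E/(u_0,\dots,u_{n-1})$. In this section we put
$$A=L_{K(n)}(E\wedge G_+),\qquad\text{so that}\qquad A_*=E^\vee_*G.$$

\subsection{Completed homology}

We use two standard facts: $E$ is $K(n)$-local, and an $E$-module $M$ is $K(n)$-acyclic if and only if $K\wedge_EM\simeq0$ (see \cite{hs}). In particular, $K\wedge_EA\simeq K\wedge G_+$.

\begin{lem}\label{mod_m_lem}
The map $E\to K$ induces an isomorphism of rings $A_*/\m A_*\cong K_*G$.
\end{lem}

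\begin{proof}
Suppose that $M$ is a $K(n)$-local $E$-module and that the cofiber $M/u_i$ has homotopy only in even degrees. Then $u_i$ acts surjectively on the odd homotopy of $M$. But
$$\holim\big(M\xleftarrow{\,u_i\,}M\xleftarrow{\,u_i\,}\cdots\big)\simeq F_E(E[u_i^{-1}],M)\simeq0,$$
because $E[u_i^{-1}]$ is $K(n)$-acyclic. By the Milnor sequence, the inverse limit of the homotopy groups is zero. A tower of surjections with zero limit is zero, so the odd homotopy of $M$ vanishes. The long exact sequence now gives $\pi_*(M/u_i)=(\pi_*M)/u_i$.

Since $K_*G$ is concentrated in even degrees, we can apply this to $M=A/(u_0,\dots,u_{i-1})$ for $i=n-1,\dots,0$ in turn. The resulting isomorphism is induced by the ring map $A\to K\wedge G_+$.
\end{proof}

\subsection{$E_\infty$ twistings}

Write $\Map_{\mathrm{CAlg}}$ for spaces of maps of $E_\infty$ $E$-algebras. Bousfield localization of modules over an $E_\infty$ ring preserves $E_\infty$ algebras, and on algebras it is left adjoint to the inclusion of the local ones \cite[VIII.2]{ekmm}, \cite[Proposition 2.2.1.9]{ha}. We use two cases of this.
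\begin{enumerate}
\item[(a)] A $K(n)$-equivalence of $E_\infty$ $E$-algebras induces an equivalence on $\Map_{\mathrm{CAlg}}(-,E)$.
\item[(b)] Let $S\subseteq A_0$ be countable, and let $A[S^{-1}]$ be the telescope of a sequence in which each element of $S$ occurs infinitely often. This is an $E_\infty$ $A$-algebra, and $\Map_{\mathrm{CAlg}}(A[S^{-1}],E)$ is the union of those components of $\Map_{\mathrm{CAlg}}(A,E)$ that carry $S$ to units.
\end{enumerate}

\begin{proof}[Proof of Theorem 2]
Grouplike $E_\infty$ spaces are equivalent to connective spectra, and $gl_1$ is right adjoint to $\Sigma^\infty_+\Omega^\infty$ \cite{abghr2}. Together with (a), this gives
\begin{align*}
\Map_{E_\infty}(K(\Z,n+2),BGL_1E)&\simeq\Map(\Sigma^{n+1}H\Z,gl_1E)\\
&\simeq\Map_{E_\infty}(\Sigma^\infty G_+,E)\simeq\Map_{\mathrm{CAlg}}(A,E).
\end{align*}
Call this space $\MM$. Taking homotopy groups and then reducing modulo $\m$ (Lemma \ref{mod_m_lem}), we get maps
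$$\pi_0\MM\xrightarrow{\ h\ }\Hom_{E_*\text{-alg}}(A_*,E_*)\xrightarrow{\ \rho\ }\Hom_{K_*\text{-alg}}(K_*G,K_*)\cong\Z_p.$$

Fix $a\in\Z_p$. Let $e_j\in K_0G=C(\Z_p,k)$ be the characteristic function of $a+p^j\Z_p$, as before. Choose any lifts $s_j\in A_0$ of the $e_j$, and put $S=\{s_1,s_2,\dots\}$. If $\chi:A_*\to E_*$ is an algebra map with $\rho(\chi)=a'$, then $\chi(s_j)$ reduces to $e_j(a')$. Since $E_0$ is a local ring, we conclude that
\begin{equation}\label{unit_eqn}
\rho(\chi)=a\quad\Longleftrightarrow\quad\chi(S)\subseteq E_0^\times.
\end{equation}
Inverting all the $e_j$ in $C(\Z_p,k)$ leaves the stalk $k$ at $a$. Hence
\begin{equation}\label{stalk_eqn}
\pi_*\big(K\wedge_EA[S^{-1}]\big)\;\cong\;A_*[S^{-1}]/\m\;\cong\;K_*G[e_1^{-1},e_2^{-1},\dots]\;\cong\;K_*.
\end{equation}

By \eqref{unit_eqn} and (b), the part of $\MM$ lying over $a$ is $\Map_{\mathrm{CAlg}}(A[S^{-1}],E)$. By \eqref{stalk_eqn}, the unit $E\to A[S^{-1}]$ is a $K(n)$-equivalence. So (a) identifies this part with $\Map_{\mathrm{CAlg}}(E,E)$, which is contractible. Thus $\rho h$ is a bijection, and every component of $\MM$ is contractible.

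Next, suppose that $\rho(\chi)=\rho(\chi')=a$. By \eqref{unit_eqn}, both maps extend to $D=A_*[S^{-1}]$. By \eqref{stalk_eqn} we have $D=E_*\cdot1+\m D$, and so $D=E_*\cdot1+\m^iD$ for every $i$. The difference $\chi-\chi'$ is $E_*$-linear and kills $1$, so it takes values in $\bigcap_i\m^iE_*=0$. Hence $\rho$ is injective, and it follows that both $\rho$ and $h$ are bijections.

It remains to compare the group laws. For $\varphi:\Sigma^{n+1}H\Z\to gl_1E$, the map $h(\varphi)$ is the pairing with the class in $E^0G$ represented by $\Omega^\infty\varphi:G\to GL_1E$. Adding maps into $gl_1E$ multiplies these classes, and so convolves the pairings. Since $E^0G\to K^0G$ is a ring map, $h$ and $\rho$ are both homomorphisms. The same description shows that $\rho h(\varphi)$ is the character of the composite $K(\Z,n+2)\to BGL_1E\to BGL_1K$. The last assertion therefore follows from Theorem 1.
\end{proof}

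\begin{thebibliography}{ABG$^+$14b}

\bibitem[ABG10]{abg}
M.~Ando, A.~J. Blumberg, and D.~Gepner, \emph{Twists of K-theory and TMF}, Proc. Sympos. Pure Math. \textbf{81} (2010), 27--63.

\bibitem[ABG$^+$14a]{abghr1}
M.~Ando, A.~J. Blumberg, D.~Gepner, M.~J. Hopkins, and C.~Rezk, \emph{An $\infty$-categorical approach to $R$-line bundles, $R$-module Thom spectra, and twisted $R$-homology}, J. Topol. \textbf{7} (2014), 869--893.

\bibitem[ABG$^+$14b]{abghr2}
M.~Ando, A.~J. Blumberg, D.~Gepner, M.~J. Hopkins, and C.~Rezk, \emph{Units of ring spectra, orientations and Thom spectra via rigid infinite loop space theory}, J. Topol. \textbf{7} (2014), 1077--1117.

\bibitem[BCSY22]{bcsy}
T.~Barthel, S.~Carmeli, T.~M. Schlank, and L.~Yanovski, \emph{The chromatic Fourier transform}, arXiv:2210.12822.

\bibitem[BSY22]{bsy}
R.~Burklund, T.~M. Schlank, and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

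\bibitem[CSY21]{csy}
S.~Carmeli, T.~M. Schlank, and L.~Yanovski, \emph{Chromatic cyclotomic extensions}, arXiv:2103.02471.

\bibitem[EKMM97]{ekmm}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. \textbf{47}, Amer. Math. Soc., 1997.

\bibitem[GH04]{gh}
P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, Structured ring spectra, London Math. Soc. Lecture Note Ser. \textbf{315} (2004), 151--200.

\bibitem[HL13]{hl}
M.~J. Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[HS99]{hs}
M.~Hovey and N.~P. Strickland, \emph{Morava K-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[JW85]{jw}
D.~C. Johnson and W.~S. Wilson, \emph{The Brown-Peterson homology of elementary $p$-groups}, Amer. J. Math. \textbf{107} (1985), 427--453.

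\bibitem[Lur17]{ha}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mah58]{mahler}
K.~Mahler, \emph{An interpolation series for continuous functions of a $p$-adic variable}, J. Reine Angew. Math. \textbf{199} (1958), 23--34.

\bibitem[Ram23]{ramzi}
M.~Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.

\bibitem[RW80]{rw}
D.~C. Ravenel and W.~S. Wilson, \emph{The Morava K-theories of Eilenberg-MacLane spaces and the Conner-Floyd conjecture}, Amer. J. Math. \textbf{102} (1980), 691--748.

\bibitem[Rog08]{rognes}
J.~Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898.

\bibitem[SW15]{sw}
H.~Sati and C.~Westerland, \emph{Twisted Morava K-theory and E-theory}, J. Topol. \textbf{8} (2015), 887--916; arXiv:1109.3867.

\bibitem[Wes17]{west}
C.~Westerland, \emph{A higher chromatic analogue of the image of $J$}, Geom. Topol. \textbf{21} (2017), 1033--1093; arXiv:1210.2472.

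\end{thebibliography}

\end{document}
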